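\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,latexsym}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\numberwithin{equation}{section}

\def\l{\lambda}
\def\d{\partial}
\def\C{\mathbb{C}}
\def\Z{\mathbb{Z}}
\def\B{\mathbb{B}}
\def\TT{\mathbb{T}}
\def\surf{\mathcal{L}}
\def\D{\mathcal{D}}
\def\F{\mathcal{F}}
\def\covM{\widehat{M}}
\def\e{\mathbf{e}}
\def\E{\mathbf{E}}
\def\p{\mathbf{p}}
\def\q{\mathbf{q}}
\def\rr{\mathbf{r}}
\def\res{\mathop{\mathrm{res}}}
\def\rank{\mathop{\mathrm{rank}}}
\def\per{\mathrm{per}}

\begin{document}

\title{Complete deformations of Frobenius structures\\ on Hurwitz spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\textbf{Abstract.} Shramchenko's $g(g+1)/2$-parameter deformation of Dubrovin's Hurwitz Frobenius manifolds is extended, on every Hurwitz space, to the complete local deformation. At least $g(g+1)$ of its parameters preserve the degrees of the flat coordinates. All deformations whose Fuchsian system is solvable by quadratures are determined and written in closed form. For coverings of degree two and three they are expressed through periods of Prym differentials; in the hyperelliptic case this gives $g(g+3)/2$ degree-preserving parameters. In genus one we obtain the prepotential corresponding to Hitchin's two-parameter solution of the Painlev\'e-VI equation. A real double is constructed for every semisimple Frobenius manifold of real charge.

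\tableofcontents

\section{Introduction}

Frobenius manifolds \cite{Dubrovin,Manin} are the geometric form of the WDVV equations. In canonical coordinates $\l_1,\dots,\l_L$, a semisimple Frobenius manifold has a diagonal flat metric. Its rotation coefficients $\beta_{ab}=\beta_{ba}$, $a\neq b$, satisfy the homogeneous Darboux-Egoroff system
\begin{equation}
\d_c\beta_{ab}=\beta_{ac}\beta_{cb}\quad(a,b,c\mbox{ distinct}),\qquad \e(\beta_{ab})=0,\qquad \E(\beta_{ab})=-\beta_{ab}.
\label{DE}
\end{equation}
Here $\d_a=\d/\d\l_a$, and $\e=\sum\d_a$ and $\E=\sum\l_a\d_a$ are the unit and Euler vector fields. These equations describe isomonodromic deformations of the Fuchsian system
\begin{equation}
(U-\l)\frac{dY}{d\l}=\Big(V+\frac12\Big)Y,\qquad U={\rm diag}(\l_1,\dots,\l_L),\quad V_{ab}=(\l_b-\l_a)\beta_{ab}.
\label{Fuchs}
\end{equation}
Up to a common shift, the eigenvalues of $V$ are the degrees of the flat coordinates.

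Let $\covM=\covM_{g;n_0,\dots,n_m}$ be the Hurwitz space of coverings $\l:\surf\to\C P^1$ of genus $g$ with a marked canonical basis of cycles. The function $\l$ has poles $\infty^0,\dots,\infty^m$ of orders $n_i+1$, and simple critical points $P_1,\dots,P_L$ with distinct critical values $\l_a$. We put
$$
N=\deg\l=\sum_i(n_i+1),\qquad k=g+m,\qquad\mbox{so that}\qquad L=2k+\sum_i n_i,
$$
and assume $L\geq2$. Dubrovin's Frobenius structures on $\covM$ have the rotation coefficients $\beta^0_{ab}=W(P_a,P_b)/2$, where $W$ is the canonical bidifferential \cite{Dubrovin,KokKor}.

Shramchenko \cite{Shr} deformed these structures by normalizing $W$ on complex combinations of cycles, which gives $g(g+1)/2$ parameters. On $\covM_{1;1}$ her deformation corresponds to a one-parameter limit of the two-parameter solution \cite{Hitchin,BabKor} of the Painlev\'e-VI equation with coefficients $(1/8,-1/8,1/8,3/8)$. She asked for the Frobenius structures corresponding to the general solution, for their analogues in any genus, and for their real doubles. She also asked for a real double of an arbitrary Frobenius manifold.

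The answer in genus one is as follows. Write $\l=v^2\wp(z)+c$ on the torus $\C/(\Z+\tau\Z)$, and let $\omega=dz$. The flat metric with two parameters $p,q$ is
\begin{equation}
{\bf ds^2}=\frac12\sum_{a=1}^3\big(\wp(P_a)-\wp(p\tau+q)\big)\,\omega(P_a)^2\,(d\l_a)^2 .
\label{metric1}
\end{equation}
Its prepotential is given in Theorem \ref{thm-genus1}.

To state the general result, fix a base point of $\covM$ and let $V^0$ be the value of $V$ there. A {\it deformation} is a solution of (\ref{DE}) whose matrix $V$ at the base point is sufficiently close to $V^0$. It is {\it degree-preserving} if $V$ is conjugate to $V^0$; then each of Dubrovin's structures is deformed with the same charge and degrees. It is {\it Liouvillian} if (\ref{Fuchs}) can be solved by algebraic functions, integrals and exponentials. The deformations of \cite{Shr} have both properties.

Let $X$ be the variety of pairs $(S,\Lambda)$, where $S$ is an upper triangular $L\times L$ matrix with unit diagonal, $\Lambda$ is a $k$-dimensional space of row vectors, and
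\begin{equation}
\Lambda S=\Lambda S^t,\qquad \kappa_1 S\kappa_2^t=0\quad\mbox{for all }\kappa_1,\kappa_2\in\Lambda.
\label{X}
\end{equation}
The covering and its $a$-cycles define a point $(S^0,\Lambda^0)\in X$, see Section \ref{SectX}. Our main result is the following.

\begin{theorem}
\label{main}
{\rm (A)} The variety $X$ is smooth of dimension $L(L-1)/2$ at $(S^0,\Lambda^0)$. The construction of Section \ref{SectMetrics} identifies a neighbourhood of this point with the set of all deformations. The degree-preserving ones form a submanifold of dimension
\begin{equation}
\binom L2-\sum_{\mu>0}d_\mu^2-\binom{d_0}2\;\geq\; g(g+1),
\label{dim}
\end{equation}
where $d_\mu$ is the multiplicity of $\mu$ as an eigenvalue of $V^0$.

{\rm (B)} A deformation is Liouvillian if and only if $S=S^0$ or $\rank(S+S^t)=2$. Its rotation coefficients are then given by the closed formula (\ref{beta-p}) or (\ref{beta-Prym}), respectively. The sets of such deformations have the following dimensions at $(S^0,\Lambda^0)$:
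$$
\begin{array}{l|c|c}
 & \mbox{\rm Liouvillian} & \mbox{\rm Liouvillian, degree-preserving}\\ \hline
N=2,\ m=0 & g(g+3)/2 & g(g+3)/2\\
N=2,\ m=1 & g(g+5)/2+1 & g(g+3)/2\\
N=3,\ m=0 & g(g+5)/2+1 & g(g+5)/2\\
N=3,\ m=1 & (g+1)(g+4)/2 & (g+1)(g+4)/2\\
N=3,\ m=2 & (g+1)(g+6)/2+1 & (g+1)(g+4)/2\\
N\geq4 & g(g+1)/2+\lfloor m/2\rfloor\,(g+\lceil m/2\rceil) & g(g+1)/2
\end{array}
$$
\end{theorem}

Thus the second parameter in genus one has analogues on every Hurwitz space of positive genus. Within the degree-preserving class, one can go beyond \cite{Shr} by quadratures for $N\leq3$, but not for $N\geq4$.

The idea is to deform the Abelian integrals of $W(\,\cdot\,,P_a)$, taken between two sheets of the covering. As functions of $\l$, they solve a boundary value problem whose jumps are the reflections in roots of type $A_{N-1}$. We vary the Gram matrix $S+S^t$ of these roots together with the space $\Lambda$ of normalizing cycles. The Rauch formulas survive this change. Conditions (\ref{X}) are exactly what is needed for the homogeneity and the symmetry of the rotation coefficients.

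The second result concerns real doubles. Theorem \ref{thm-doubles} constructs them for all semisimple Frobenius manifolds of real charge, and specializes to the doubles of \cite{doubles}. For the latter we obtain $g(2g+1)$ real deformation parameters, in place of the $g(g+1)/2$ found in \cite{Shr}.

Let us describe the relation to earlier work. The number $L(L-1)/2$ and the classification by monodromy data are due to Dubrovin \cite{Dubrovin,DubPainleve}. Up to conventions, $S$ is his Stokes matrix, and $S^0$ was computed in \cite{ShrRH}. Hurwitz Frobenius manifolds with $k>0$ are resonant, and for $g>0$ the Stokes matrix does not determine the deformation. Part (A) makes the classification effective at these points, using the familiar device of adding an invariant subspace to the monodromy. Korotkin and Shramchenko \cite{KorShr} solved the undeformed Fuchsian system by integrals of $W$ over relative cycles, and our construction starts from such integrals. Buryak and Shadrin \cite{BurSha} explained the family of \cite{Shr} through the Givental-van de Leur action. Milanov \cite{Milanov} showed that every semisimple Frobenius structure comes from a formal primitive form on a Hurwitz space. Schlesinger systems of rank two with dihedral monodromy were solved in theta functions in \cite{Hitchin,KitKor}. The function $\wp(p\tau+q)$ is Picard's solution of Painlev\'e-VI, which was studied in the context of Frobenius manifolds in \cite{Mazzocco}. General parametric expressions for three-dimensional prepotentials in terms of Painlev\'e transcendents are given in \cite{Guzzetti}.

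Section \ref{SectMetrics} constructs the rotation coefficients. Theorem \ref{main} is proved in Section \ref{SectDeform}. Section \ref{SectDoubles} treats real doubles, and Section \ref{SectExample} contains the computation in genus one.

\section{Darboux-Egoroff metrics defined by reflections}
\label{SectMetrics}

\subsection{Rotation coefficients and Frobenius structures}
\label{SectFacts}

Frobenius manifolds are understood in the sense of axioms F1--F4 of \cite{Shr}. The Euler field is thus affine in flat coordinates. It may have a constant term, and its linear part need not be diagonalizable. We use three facts from \cite[Lectures 3 and 5]{Dubrovin}; see also \cite{Manin,Shr}.

{\bf 1.} At a point with distinct $\l_a$, any skew-symmetric matrix $V$ is the initial value of a unique local solution of (\ref{DE}). The conjugacy class of $V$ is constant along the solution.

{\bf 2.} The linear system
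\begin{equation}
\d_b\psi_a=\beta_{ab}\psi_b\quad(a\neq b),\qquad \e(\psi_a)=0
\label{linear}
\end{equation}
has $L$ independent solutions $\psi^{(i)}$, and $\E(\psi)=V\psi$ for each solution. Suppose that $V\psi=-\frac\nu2\psi$ and that no component of $\psi$ vanishes. Then the metric $\sum\psi_a^2(d\l_a)^2$ and the product $\d_a\cdot\d_b=\delta_{ab}\d_a$ form a Frobenius structure of charge $\nu$. Its flat coordinates are given by $dt_i=\sum_a\psi_a\psi_a^{(i)}d\l_a$. Every semisimple Frobenius manifold is locally of this form.

{\bf 3.} The matrix $V^0$ is diagonalizable, and its eigenvectors are the values of the primary differentials at the points $P_a$. The eigenvalues are $\pm1/2$, each with multiplicity $k$, and $\alpha/(n_i+1)-1/2$ for $1\leq\alpha\leq n_i$.

\subsection{The space of parameters}
\label{SectX}

Unless stated otherwise, vectors are rows and matrices act on the right. Put $G=S+S^t$, denote its rows by $G_j$, and define reflections $R_j$ by $cR_j=c-c_jG_j$. If $c=\kappa S$, induction on $j$ gives $cR_1\cdots R_j=c-\sum_{i\leq j}\kappa_iG_i$. Hence
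\begin{equation}
(cR_1\cdots R_{j-1})_j=(cS^{-1})_j,\qquad T:=R_1\cdots R_L=-S^{-1}S^t,\qquad 1-T=S^{-1}G.
\label{Coxeter}
\end{equation}
The nondegenerate bilinear form $\langle c,c'\rangle=c\,(c'S^{-1})^t$ is $T$-invariant. Conditions (\ref{X}) say that $\Lambda S$ is $T$-invariant and isotropic for this form.

After rotating the $\l$-plane and renumbering, we may assume ${\rm Im}\,\l_1<\dots<{\rm Im}\,\l_L$. Let $\D$ be the plane cut along the rays $\ell_j=\l_j+[0,\infty)$, and let $x_j=\sqrt{\l-\l_j}$ have positive imaginary part in $\D$. The covering has $N$ sheets over $\D$. Let $s_j$ and $s_j'$ be those which meet at $P_j$. Differentials are evaluated at $P_j$ in the local parameter which equals $x_j$ on the sheet $s_j$.

Let $\alpha_j\in\Z^N$ be the difference of the basis vectors with numbers $s_j$ and $s_j'$. We define $S^0$ by $G^0_{ij}=\alpha_i\cdot\alpha_j$; the rank of $G^0$ is $N-1$. For $\l\in\D$, let $\Gamma_j(\l)$ be the path which starts over $\l$ on the sheet $s_j'$, passes through $P_j$, and ends over $\l$ on the sheet $s_j$. The surface $\surf\setminus\l^{-1}(\infty)$ retracts onto the graph formed by these paths. Therefore $\kappa\mapsto\gamma_\kappa=\sum\kappa_j\Gamma_j$ identifies $\ker G^0$ with its first homology. We define $\Lambda^0$ as the span of the $a$-cycles and the small loops around the poles. It has dimension $k$.

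The intersection form on $\ker G^0$ is
\begin{equation}
\gamma_{\kappa_1}\circ\gamma_{\kappa_2}=\pm\,\kappa_1S^0\kappa_2^t.
\label{intersection}
\end{equation}
Indeed, when $\l$ crosses $\ell_i$, the row $\Gamma=(\Gamma_1,\dots,\Gamma_L)$ is multiplied by $R_i$, by the Picard-Lefschetz formula. Let $\Delta_j$ be the limit of $\Gamma_j(\l)$ as $\l\to\infty$ along the lower bank of $\ell_j$. By (\ref{Coxeter}), $\Delta=\Gamma(-\infty)(S^0)^{-1}$ in homology relative to the poles, so $\gamma_{\kappa_2}=\Delta S^0\kappa_2^t$. The path $\Gamma_i(\l)$ meets $\Delta_j$ only if $i=j$, and then once, with a sign independent of $j$. This proves (\ref{intersection}), and hence $(S^0,\Lambda^0)\in X$.

On the row space of $G^0$, the $R_j$ act as transpositions in the standard representation of the symmetric group. There $T^0$ acts as a permutation with cycles of lengths $n_i+1$. On the quotient it acts trivially. So $T^0$ has the eigenvalue $1$ with multiplicity $2k$, and its other eigenvalues are $\exp(2\pi i\alpha/(n_i+1))$, $1\leq\alpha\leq n_i$.

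For $S$ near $S^0$, write $T=e^{2\pi iA}$, where the eigenvalues of $A$ are close to $0$ or to the numbers $\alpha/(n_i+1)$. Since $\det T$ is constant, ${\rm tr}\,A=L/2-k$. Let $\Pi$ be the spectral projector for the eigenvalues near $0$, and let $H$ and $H'$ be the images of $\Pi$ and $1-\Pi$. These two spaces are orthogonal to each other. For $(S,\Lambda)\in X$ near $(S^0,\Lambda^0)$, the operator $T$ on $\Lambda S$ is close to the identity, so $\Lambda S\subset H$. Comparing dimensions, we get
\begin{equation}
\Lambda^\perp:=\{c:\ c\kappa^t=0\mbox{ for all }\kappa\in\Lambda\}=\Lambda S\oplus H'.
\label{perp}
\end{equation}
Put $\delta=1/(2N)$ and fix $0<\epsilon<\delta$. We take $S$ so close to $S^0$ that, as $\l\to\infty$ with bounded argument,
\begin{equation}
\Pi\l^{\pm A}=O(|\l|^\epsilon),\qquad(1-\Pi)\l^{-A}=O(|\l|^{-\delta}),\qquad\l^A=o(|\l|^{1-\delta}).
\label{estimates}
\end{equation}

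\subsection{A boundary value problem}

Consider row vectors $f(\l)$, holomorphic in $\D$, with the following properties.
\begin{itemize}
\item[{\bf P1}] $f$ extends analytically across the interior of $\ell_j$ from both sides, and its upper and lower boundary values satisfy $f^+=f^-R_j$.
\item[{\bf P2}] $x_jf_j$ and $f-\frac12f_jG_j$ are holomorphic functions of $\l$ near $\l_j$.
\item[{\bf P3}] $f=O(|\l|^\delta)$ as $\l\to\infty$.
\item[{\bf P4}] $f(-r)\kappa^t=O(r^{-\delta})$ as $r\to+\infty$, for all $\kappa\in\Lambda$.
\end{itemize}
Near $\l_j$ we write $f_j=f_j^{(-1)}x_j^{-1}+f_j^{(1)}x_j+\dots$.

Continue $f$ counterclockwise around infinity from the negative real axis, and call the result $\tilde f$. Just above $\ell_j$ we have $f=\tilde fR_1\cdots R_j$. Consequently
\begin{equation}
\tilde f(\l)=h(\l)(-\l)^{-A}
\label{h}
\end{equation}
with $h$ single-valued. By (\ref{estimates}), {\bf P3} means that $h$ is holomorphic at infinity. The columns $\kappa^t$, $\kappa\in\Lambda$, form a $T$-invariant space on which $r^{\pm A}=O(r^\epsilon)$. Hence, given {\bf P3}, condition {\bf P4} means that $h(\infty)\in\Lambda^\perp$.

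\begin{lemma}
\label{lemma-Abel}
Let $S=S^0$. The solutions of {\bf P1}--{\bf P3} are in one-to-one correspondence with differentials $w$ on $\surf$ which have at most double poles without residues at the $P_j$, at most simple poles at the $\infty^i$, and no other poles. The correspondence is $f_j(\l)=\int_{\Gamma_j(\l)}w$. For $\kappa\in\ker G^0$ one has $f\kappa^t=\oint_{\gamma_\kappa}w$.
\end{lemma}

{\it Proof.} Let $\vec w$ be the vector of the branches of $w$, so that $df_j=\alpha_j\cdot\vec w$. The condition at $P_j$ says that $\vec w-\frac12(\alpha_j\cdot\vec w)\alpha_j$ is holomorphic in $\l$, and that the odd function $f_j$ of $x_j$ has at most a simple pole. This is {\bf P2}, and {\bf P1} follows by analytic continuation. The condition at the poles of $\l$ is equivalent to {\bf P3}. The sum of the branches of $w$ is a differential on $\C P^1$ with at most one simple pole, so it vanishes. Thus $f$ determines $w$.

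Conversely, let $f$ satisfy {\bf P1}--{\bf P3}. For $\kappa\in\ker G^0$, the function $f\kappa^t$ is entire, and it is constant by {\bf P3}. Hence $df_j=\alpha_j\cdot\vec w$ for a unique $\vec w$ with zero sum. By {\bf P1}, its components glue to a differential on $\surf$. $\Box$

\begin{proposition}
\label{prop-exist}
For $(S,\Lambda)\in X$ near $(S^0,\Lambda^0)$ and $\{\l_j\}$ near the base point, the problem {\bf P1}--{\bf P4} has exactly one solution with given coefficients $f_j^{(-1)}$. It depends holomorphically on all the data. In particular, there is a unique matrix $Y$ whose rows $Y_a$ are solutions and
\begin{equation}
Y_{ab}=\delta_{ab}\,x_b^{-1}-2\beta_{ab}\,x_b+O(x_b^3),\qquad\l\to\l_b,
\label{beta-def}
\end{equation}
with some coefficients $\beta_{ab}$. The rows of the corresponding matrix $h(\infty)$ span $\Lambda^\perp$. At $(S^0,\Lambda^0)$,
\begin{equation}
Y^0_{aj}=-\frac12\int_{\Gamma_j(\l)}W(\,\cdot\,,P_a),\qquad\beta_{ab}=\frac12W(P_a,P_b)\quad(a\neq b).
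\label{Y0}
\end{equation}
\end{proposition}

{\it Proof.} The solutions are the global sections of a vector bundle $\mathcal E$ of rank $L$ on $\C P^1$, which depends holomorphically on the data. A frame near $\l_j$ consists of $x_j^{-1}G_j$ and the standard basis vectors with numbers $i\neq j$. To get a frame at infinity, let $h$ in (\ref{h}) run through a basis of $\Lambda^\perp$ and through $\l^{-1}$ times a basis of a complement. The determinants of these frames are proportional to $x_j^{-1}$ and to $\l^{-k-{\rm tr}A}=\l^{-L/2}$. So $\prod x_j^{-1}$ is a nowhere vanishing section of $\det\mathcal E$, and $\deg\mathcal E=0$. The subsheaf $\mathcal E'$ defined by $f_j^{(-1)}=0$ for all $j$ has degree $-L$. By the Riemann-Roch theorem, $\dim H^0(\mathcal E')=\dim H^1(\mathcal E')$.

At $(S^0,\Lambda^0)$, Lemma \ref{lemma-Abel} identifies a section of $\mathcal E'$ with a holomorphic differential having zero $a$-periods. Hence both cohomology groups vanish at this point, and by semicontinuity they vanish nearby. The map $H^0(\mathcal E)\to\C^L$, $f\mapsto(f_j^{(-1)})$, is therefore an isomorphism. Its inverse is holomorphic in the data by Grauert's base change theorem. Lemma \ref{lemma-Abel} also gives (\ref{Y0}).

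It remains to show that $\rank h(\infty)\geq L-k$, and it suffices to do so at $(S^0,\Lambda^0)$. Let $f$ be a solution with $h(\infty)=0$, so that $f=O(|\l|^{\epsilon-1})$. Then all periods of $w$ vanish, and $w=d\varphi$ for a meromorphic function $\varphi$ whose branches have zero sum. These branches are linear combinations of the $f_j$. Since $\epsilon<1/N$, it follows that $\varphi=O(\l^{-1})$. Thus $\varphi\,d\l$ has at most simple poles at the $\infty^i$ and no other poles. Such differentials form a space of dimension $k$. $\Box$

\subsection{Bilinear relation and variational formulas}

The next lemma replaces the Riemann bilinear relations. It makes no assumption on the rank of $G$, which is not constant near $S^0$.

\begin{lemma}
\label{lemma-bilinear}
Let $S$ be close to $S^0$, and let $f$ and $u$ satisfy {\bf P1}--{\bf P3}. Denote by $c_f$ and $c_u$ the corresponding vectors $h(\infty)\Pi$. Then
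\begin{equation}
\sum_{j=1}^L\big(f_j^{(-1)}u_j^{(1)}-f_j^{(1)}u_j^{(-1)}\big)=\frac2{\pi i}\,\langle c_f,\,c_u\chi(A)\rangle,\qquad\chi(a)=\frac{\pi a\,e^{-\pi ia}}{\sin\pi a}.
\label{bilinear}
\end{equation}
\end{lemma}

{\it Proof.} Define a row vector $\xi$ by
$$
\xi_j(\l)=\frac1{2\pi i}\int_{\ell_j}\frac{u_j^-(t)\,dt}{(t-\l)^2}.
$$
The function $\xi_j$ is holomorphic outside $\ell_j$, and $\xi_j^+-\xi_j^-=(u_j^-)'$. Since $u_j^+=-u_j^-$, the sum of $u_j/2$ and the Cauchy integral of $u_j^-$ over an initial segment of $\ell_j$ has no jump near $\l_j$. This sum is $O(|x_j|^{-1})$, so it is holomorphic. Thus $\xi_j+u_j'/2$ is holomorphic at $\l_j$. Bending the tail of the contour away from $\l$, we see that $\xi=O(|\l|^{\delta-1})$ in all directions. It follows that $u'+\xi G$ is entire and vanishes at infinity. Hence $u'=-\xi G$.

The jump of $\xi$ on $\ell_j$ can now be written as $\xi^+=\xi^-R_j^t$. Therefore $\rho=f\xi^t$ is single-valued. Taking the part even in $x_j$, we find that $\rho+\frac12f_ju_j'$ is holomorphic at $\l_j$. So $\rho$ is a rational function vanishing at infinity. The sum of its finite residues is $-1/4$ times the left-hand side of (\ref{bilinear}).

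The same sum equals $\lim\l\rho(\l)$, which we compute along $\l=-r$. By (\ref{Coxeter}) and (\ref{estimates}),
$$
f(-r)=c_fr^{-A}+O(r^{-\delta}),\qquad u_j^-(t)=\big(c_ue^{-\pi iA}t^{-A}S^{-1}\big)_j+O(|t|^{-\delta}).
$$
The formula $\int_0^\infty t^{-a}(t+r)^{-2}dt=r^{-a-1}\pi a/\sin\pi a$ gives
$$
\xi(-r)=\frac1{2\pi ir}\,c_u\chi(A)r^{-A}S^{-1}+O(r^{-1-\delta}).
$$
On $H$, the operator $2\pi iA$ is the principal logarithm of $T$, so $r^{-A}$ preserves $\langle\,,\rangle$ there. Hence $-r\rho(-r)=-\frac1{2\pi i}\langle c_f,c_u\chi(A)\rangle+O(r^{\epsilon-\delta})$. $\Box$

\begin{theorem}
\label{thm-Rauch}
For $(S,\Lambda)\in X$ near $(S^0,\Lambda^0)$, the rows of $Y$ satisfy the variational formulas
\begin{equation}
\d_bY_a=\beta_{ab}Y_b\quad(a\neq b),\qquad(\e+\d_\l)Y_a=0,\qquad\big(\E+\l\d_\l+\tfrac12\big)Y_a=0.
\label{Rauch}
\end{equation}
The coefficients $\beta_{ab}$ in (\ref{beta-def}) are symmetric and solve (\ref{DE}), and $Y$ solves (\ref{Fuchs}).
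\end{theorem}

{\it Proof.} By (\ref{perp}), the vectors $c_{Y_a}$ lie in the $A$-invariant isotropic space $\Lambda S$. Lemma \ref{lemma-bilinear}, applied to $Y_a$ and $Y_b$, gives $\beta_{ab}=\beta_{ba}$.

The three left-hand sides in (\ref{Rauch}) satisfy {\bf P1}--{\bf P4}. For the first we use $Y_{ab}=O(x_b)$, and for the third we use $\Lambda^\perp A\subset\Lambda^\perp$. Their coefficients $f_j^{(-1)}$ are $\beta_{ab}\delta_{bj}$, $0$ and $0$, respectively. So (\ref{Rauch}) follows from uniqueness. Comparing the coefficients of $x_j$ in the $j$th components of (\ref{Rauch}) gives (\ref{DE}). Finally, $(\E-\l_a\e)Y_a$ equals $(VY)_a$ by the first formula, and $(\l_a-\l)Y_a'-Y_a/2$ by the other two. $\Box$

\section{Complete and Liouvillian deformations}
\label{SectDeform}

\subsection{Completeness}

\begin{theorem}
\label{thm-complete}
The map sending $(S,\Lambda)$ to the value of $V$ at the base point is a biholomorphism from a neighbourhood of $(S^0,\Lambda^0)$ in $X$ onto a neighbourhood of $V^0$ in the space of skew-symmetric matrices. The deformation is degree-preserving if and only if $\Lambda\subset\ker G$ and $T|_{H'}$ is conjugate to its value at $S^0$.
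\end{theorem}

{\it Proof.} We construct the inverse map. Let $V$ be skew-symmetric and close to $V^0$. The residue of (\ref{Fuchs}) at $\l_j$ has rank one and trace $-1/2$. So there is a unique column solution $Y^{(j)}$ such that $x_jY^{(j)}$ is holomorphic at $\l_j$ and equals the $j$th basis vector there. Every solution is a multiple of $Y^{(j)}$ plus a solution holomorphic at $\l_j$. The matrix $Y$ with columns $Y^{(j)}$ is holomorphic in $V$ and equals $Y^0$ for $V=V^0$. It has the expansion (\ref{beta-def}) with $\beta_{ab}=V_{ab}/(\l_b-\l_a)$ for $a\neq b$.

As $V$ is skew-symmetric, the symmetric pairing
\begin{equation}
(y_1,y_2)=2\,y_1^t(\l-U)y_2
\label{pairing}
\end{equation}
of two solutions does not depend on $\l$. We have $(Y^{(j)},Y^{(j)})=2$. By parity in $x_j$, the solution $Y^{(j)}$ is orthogonal to those holomorphic at $\l_j$. Define $S$ by $G_{ij}=(Y^{(i)},Y^{(j)})$. Then the rows of $Y$ satisfy {\bf P2}, and hence {\bf P1}. They satisfy {\bf P3} because the eigenvalues of $V+1/2$ are close to the segment $[0,1]$. Substituting (\ref{h}) into (\ref{Fuchs}), we obtain
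\begin{equation}
h(\infty)A=\big(V+\tfrac12\big)h(\infty).
\label{intertwine}
\end{equation}

The matrix $h(\infty)\Pi$ is holomorphic in $V$, and has rank $k$ at $V^0$ by Proposition \ref{prop-exist}. By (\ref{intertwine}) its rank is at most $k$, since $V+1/2$ has exactly $k$ small eigenvalues. Define $\Lambda$ by taking $\Lambda S$ to be its row space. This space is $A$-invariant by (\ref{intertwine}). It is isotropic by Lemma \ref{lemma-bilinear}, because $\beta$ is symmetric and $\chi(A)$ is invertible on it. Thus $(S,\Lambda)\in X$ depends holomorphically on $V$.

By (\ref{perp}), the rows of $Y$ satisfy {\bf P4}, so $(S,\Lambda)$ is mapped back to $V$. In the other direction, the columns of the matrix $Y$ of Proposition \ref{prop-exist} are the solutions $Y^{(j)}$. The procedure just described recovers $G$ from them by {\bf P2}, and $\Lambda$ by Proposition \ref{prop-exist}. So the two maps are mutually inverse.

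By (\ref{intertwine}), the part of $V+1/2$ with eigenvalues away from $1$ is conjugate to $A|_{\Lambda^\perp}$. By skew-symmetry, the part with eigenvalues near $1$ is determined by the part with eigenvalues near $0$. So $V$ is conjugate to $V^0$ if and only if $A$ vanishes on $\Lambda S$ and the class of $A|_{H'}$ is unchanged. The first condition is $\Lambda G=0$, by (\ref{Coxeter}). $\Box$

\medskip
Similar skew-symmetric matrices are orthogonally similar. Hence the degree-preserving deformations form a neighbourhood of $V^0$ in its $O(L,\C)$-orbit. The stabilizer is $O(d_0)\times\prod_{\mu>0}GL(d_\mu)$, which gives the left-hand side of (\ref{dim}). With $l=L-2k$, the stabilizer lies in $GL(k)\times O(l)$, so the dimension is at least $k(k-1+2l)$. Since $l+m=N-1\geq1$, this is at least $g(g+1)$. Part (A) of Theorem \ref{main} is proved.

An orthogonal matrix close to the identity which conjugates $V^0$ to $V$ takes the vector of values of a primary differential to an eigenvector of $V$. By Section \ref{SectFacts}, this deforms the corresponding structure of Dubrovin. The family of \cite{Shr} is the case $S=S^0$, $\Lambda\subset\ker G^0$. Indeed, by (\ref{intersection}), such a $\Lambda$ is the same as a Lagrangian subspace of $H_1(\surf,\C)$.

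\subsection{Solvability by quadratures}

A Fuchsian system is Liouvillian if and only if the Zariski closure of its monodromy group has a solvable identity component \cite[Theorems 1.43 and 5.8]{vdPS}. The argument below is a version of a known dichotomy for reflection groups, compare \cite{BdlH}.

\begin{theorem}
\label{thm-Liouville}
A deformation is Liouvillian if and only if $S=S^0$ or $\rank G=2$. The second case occurs only for $N\leq3$.
\end{theorem}

{\it Proof.} In terms of (\ref{pairing}), the monodromy around $\l_j$ is $y\mapsto y-(y,Y^{(j)})Y^{(j)}$. It is trivial on the radical of the span of the $Y^{(j)}$, and on the quotient by this span. The remaining subquotient is the row space of $G$, with the form $(G_i,G_j)=G_{ij}$. So the monodromy group is an extension, with unipotent kernel, of the orthogonal group $\mathcal G$ generated by the $R_j$ on this space. For $S=S^0$ the group $\mathcal G$ is finite, and for $\rank G=2$ it lies in $O(2,\C)$. Both cases are Liouvillian.

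Conversely, suppose that the identity component $\mathcal G^\circ$ of the closure of $\mathcal G$ is solvable. The graph with edges $\{i,j\}$, $G_{ij}\neq0$, is connected, because this holds for $G^0$. An invariant subspace either contains some $G_j$, and then all of them, or is orthogonal to all of them. So $\mathcal G$ is irreducible. By the Lie-Kolchin theorem, the space is a direct sum of weight spaces of $\mathcal G^\circ$, which $\mathcal G$ permutes transitively.

Suppose there are several weights. Then each weight $\varpi$ is nontrivial, and $\varpi^{-1}\neq\varpi$ is also a weight. Since $R_j-1$ has rank one, $R_j$ interchanges at most one pair of weight spaces, and these are lines. If it moves $\varpi$, it also moves $\varpi^{-1}$, so the pair is $\{\varpi,\varpi^{-1}\}$. Transitivity now gives $\rank G=2$.

If there is only one weight, then $\mathcal G^\circ$ consists of orthogonal scalars and is trivial. So $\mathcal G$ is a finite irreducible Coxeter group. If its rank is not two, a product of two reflections has order at most five. Then the $G_{ij}$ belong to a fixed finite set, and $G=G^0$ because $G$ is close to $G^0$. The last assertion follows from $\rank G\geq\rank G^0=N-1$. $\Box$

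\subsection{Deformations with $S=S^0$}

We use the vectorial Ribaucour transformation \cite{LiuManas} (see also \cite{BurSha}), keeping track of homogeneity. Let $\psi$ be an $L\times n$ matrix with rows $\psi_a$, whose columns solve (\ref{linear}) and satisfy $V\psi=\mu\psi$. By (\ref{linear}), there is a symmetric matrix function $\TT$ with
\begin{equation}
\d_a\TT=\psi_a^t\psi_a.
\label{T}
\end{equation}

\begin{lemma}
\label{lemma-Rib}
Let $K$ be a symmetric matrix function with $dK=-K\,d\TT\,K$, $\e(K)=0$ and $\E(K)=-(1+2\mu)K$. Then $\tilde\beta_{ab}=\beta_{ab}-\psi_aK\psi_b^t$ solves (\ref{DE}). The columns of $\psi K$ solve (\ref{linear}) for $\tilde\beta$, with the eigenvalue $-1-\mu$.
\end{lemma}

{\it Proof.} For $c\neq a$ we have $\d_c(\psi_aK)=\tilde\beta_{ac}\psi_cK$. Hence, for distinct $a,b,c$,
$$
\d_c\tilde\beta_{ab}=\beta_{ac}\beta_{cb}-\tilde\beta_{ac}\psi_cK\psi_b^t-\psi_aK\psi_c^t\beta_{cb}=\tilde\beta_{ac}\tilde\beta_{cb}.
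$$
The equations involving $\e$ and $\E$ follow from the Leibniz rule. $\Box$

\medskip
Let $\omega_1,\dots,\omega_g$ be the normalized holomorphic differentials on $\surf$, and put $\omega_{g+i}=\int_{\infty^0}^{\infty^i}W$ for $i=1,\dots,m$. These are the primary differentials with $\mu=-1/2$. The matrix $\psi_{as}=\omega_s(P_a)$ has rank $k$, and $\psi^t\psi=0$ by the skew-symmetry of $V^0$. The residue theorem for $\l\,\omega_s\omega_{s'}/d\l$ shows that $\rr=\psi^tU\psi$ is constant. Its only nonzero entries are
$$
\rr_{g+i,\,g+j}=\frac2{n_0+1}+\frac{2\delta_{ij}}{n_i+1},
$$
so it has rank $m$. We normalize $\TT$ to vanish at the base point. By the Rauch formulas \cite{KokKor}, its entries are, up to additive constants, twice the regularized double integrals of $W$ over the contours defining the $\omega_s$. For example, its $g\times g$ block is $\B/(\pi i)$ plus a constant, where $\B$ is the period matrix.

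\begin{theorem}
\label{thm-fixed}
The deformations with $S=S^0$ are in one-to-one correspondence with small symmetric $k\times k$ matrices $\p$ such that $\p\rr\p=0$. Their rotation coefficients are
\begin{equation}
\beta_{ab}=\frac12W(P_a,P_b)-\psi_a\,\p\,(1+\TT\p)^{-1}\psi_b^t.
\label{beta-p}
\end{equation}
The cone $\p\rr\p=0$ has dimension $g(g+1)/2+\lfloor m/2\rfloor(g+\lceil m/2\rceil)$.
\end{theorem}

{\it Proof.} Put $\Phi_{sj}=\int_{\Gamma_j(\l)}\omega_s=2\psi_{js}x_j+\dots$. The Rauch formula $\d_b\omega_s=\frac12\psi_{bs}W(\,\cdot\,,P_b)$ gives $\d_b\Phi=-\psi_b^tY^0_b$. The matrix $\Phi$ is invariant under simultaneous affine transformations of $\l$ and the $\l_a$. Hence $\Phi'=\psi^tY^0$ and $\l\Phi'=\psi^tUY^0$.

We now work at the base point. For a symmetric matrix $\p$, set
$$
Y=Y^0+\psi\p\Phi,\qquad V=V^0+[U,\psi\p\psi^t].
$$
The rows of $Y$ satisfy {\bf P1}--{\bf P3} for $S^0$, and (\ref{beta-def}) holds with $\beta=\beta^0-\psi\p\psi^t$. The identities for $\Phi'$ give $(U-\l)Y'=(V+\frac12)Y^0$. Moreover, $(V+\frac12)\psi=-\psi\p\rr$. Thus
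\begin{equation}
(U-\l)Y'-\big(V+\tfrac12\big)Y=\psi\,\p\rr\p\,\Phi.
\label{defect}
\end{equation}
If $\p\rr\p=0$, then $Y$ is the matrix attached to $V$ in the proof of Theorem \ref{thm-complete}. So $S=S^0$, and $V$ determines $Y$ and hence $\p$.

Conversely, let $S=S^0$. By Lemma \ref{lemma-Abel}, $Y=Y^0+J\Phi$ for some $L\times k$ matrix $J$. The matrix $\beta^0-\beta=J\psi^t$ is symmetric, so $J=\psi\p$ with $\p$ symmetric. The rows of $\Phi$ are linearly independent functions, so (\ref{defect}) forces $\p\rr\p=0$.

The matrix $K=\p(1+\TT\p)^{-1}$ satisfies $dK=-K\,d\TT\,K$, $\e(K)=0$ and $\E(K)=-K\rr K=0$. By Lemma \ref{lemma-Rib}, formula (\ref{beta-p}) is the solution of (\ref{DE}) with the initial value $V$.

Finally, $\p\rr\p=0$ means that the image of $\p$ is isotropic for $\rr$. With $m'=\lfloor m/2\rfloor$, the maximal isotropic subspaces have dimension $g+m'$ and depend on $m'(m-m')-m'(m'+1)/2$ parameters. The matrices $\p$ with image in a given one depend on $(g+m')(g+m'+1)/2$ parameters, and a generic such matrix determines the subspace. The sum of the two numbers is the stated dimension. $\Box$

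\subsection{Deformations defined by Prym differentials}

Now let $N\leq3$. A matrix $G$ of rank at most two is the Gram matrix of vectors $(\zeta_j,\zeta_j^{-1})$ in the plane with the quadratic form $2z_1z_2$:
\begin{equation}
G_{ij}=\frac{\zeta_i}{\zeta_j}+\frac{\zeta_j}{\zeta_i},\qquad\zeta\in(\C^*)^L.
\label{zeta}
\end{equation}
The row $\zeta$ is determined up to a factor and up to interchange with $\zeta^*=(\zeta_j^{-1})$. So it carries $L-1$ parameters. We have
\begin{equation}
\zeta R_j=-\zeta_j^2\,\zeta^*,\qquad\zeta^*R_j=-\zeta_j^{-2}\,\zeta.
\label{dihedral}
\end{equation}
For even $L$, define $\sigma$ by $\zeta A=\sigma\zeta$; then $e^{2\pi i\sigma}=(\zeta_1\zeta_3\cdots)^2/(\zeta_2\zeta_4\cdots)^2$. For odd $L$, put $\sigma=0$. There are three cases:
\begin{center}
(a) $L=2k$: $\covM_{g;0,0}$, $\covM_{g;0,0,0}$;\qquad
(b) $L=2k+1$: $\covM_{g;1}$, $\covM_{g;1,0}$;\qquad
(c) $L=2k+2$: $\covM_{g;2}$.
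\end{center}
The form $\kappa_1S\kappa_2^t$ is skew-symmetric on the hyperplane $\zeta^\perp=\{\kappa:\zeta\kappa^t=0\}$, which contains $\ker G$.

\begin{proposition}
\label{prop-count}
Near $(S^0,\Lambda^0)$, a pair with $\rank G=2$ lies in $X$ if and only if $\Lambda$ is a maximal isotropic subspace of $\zeta^\perp$ in case (a), possibly after interchanging $\zeta$ and $\zeta^*$, and of $\ker G$ in cases (b) and (c). The dimensions for $N\leq3$ are those listed in Theorem \ref{main}.
\end{proposition}

{\it Proof.} For a point of $X$, the product $\kappa G\kappa^t=2(\zeta\kappa^t)(\zeta^*\kappa^t)$ vanishes on $\Lambda$. So we may assume $\Lambda\subset\zeta^\perp$. Then $\Lambda G=\Lambda S(1-T)$ is a $T$-invariant subspace of $H\cap\C\zeta$. In case (b), the line $\C\zeta$ is not invariant. In case (c), its eigenvalue is near $e^{\pm2\pi i/3}$, so it is not in $H$. In both cases $\Lambda\subset\ker G$.

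In case (a), the skew form on $\zeta^\perp$ is the restriction of a nondegenerate form to a hyperplane of odd dimension, so its radical is a line. By (\ref{Coxeter}), the radical of the form on $\ker G$ is isomorphic to the space of $T$-fixed vectors in the span of $\zeta$ and $\zeta^*$. This space has dimension $1$ in case (b) and $0$ in case (c). In case (a), its dimension is $2$ if $\sigma=0$, and $0$ otherwise.

It follows that the subspaces named in the proposition have dimension $k$. They satisfy (\ref{X}); in case (a) this is because $\Lambda S=\Lambda^\perp=\Lambda S^t$. For fixed $\zeta$ they form a Lagrangian Grassmannian, and the total number of parameters is
$$
L-1+\binom{\lfloor L/2\rfloor}2 .
$$
Now apply Theorem \ref{thm-complete}. In case (b), all these deformations are degree-preserving. In case (c), one has to fix $\sigma$. In case (a), one needs $\sigma=0$ and $\Lambda\subset\ker G$, which leaves $L-2+\binom{k-1}2$ parameters. These are the numbers in the table.

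We must check that the families have these dimensions at $(S^0,\Lambda^0)$. For $N=3$ this is clear, since $\rank G^0=2$. For $N=2$ we may take $\zeta^0={\bf 1}=(1,\dots,1)$. The description by means of $\zeta^\perp$ remains valid at $\zeta^0$, so only the families with $\Lambda\subset\ker G$ and $g\geq1$ need an argument.

Choose $\vartheta\in(\Lambda^0)^\perp$ not proportional to ${\bf 1}$, and put $\zeta_j=e^{s\vartheta_j}$. For even $L$, the vector $(1,-1,\dots,1,-1)={\bf 1}(S^0)^{-1}$ lies in the radical of the form on $\ker G^0$. It therefore belongs to $\Lambda^0$, and so $\sigma=0$. As $s\to0$, the space
$$
\ker G=\{\cosh s\vartheta,\ s^{-1}\sinh s\vartheta\}^\perp
$$
tends to the hyperplane $\{{\bf 1},\vartheta\}^\perp$ of $\ker G^0$, which contains $\Lambda^0$. For small $s\neq0$, the form on $\ker G$ has rank $2g-2$. On the limit it has rank at least $2g-2$, by (\ref{intersection}). So the rank is constant, and $\Lambda^0$ is a limit of maximal isotropic subspaces of $\ker G$. These belong to an irreducible family of the stated dimension, whose closure thus contains $(S^0,\Lambda^0)$. The remaining Liouvillian deformations for $N=2$ have $S=S^0$ and depend on only $g(g+1)/2$ parameters. $\Box$

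\medskip
Fix such a pair with $\rank G=2$ and $\Lambda\subset\zeta^\perp$. Let $\mathcal C$ be the curve $y^2=\prod_j(\l-\l_j)$, of genus $\hat g=\lfloor(L-1)/2\rfloor$. For $N=2$ it is $\surf$ itself. We keep the notation $P_j$ and $\Gamma_j(\l)$ on $\mathcal C$, with all the paths ending on the first sheet. Let $\infty^+$ and $\infty^-$ be the ends of the negative real axis on the first and second sheets. They coincide for odd $L$.

Consider Prym differentials on $\mathcal C\setminus\{\infty^\pm\}$, with a chosen branch on the first sheet, which are multiplied by $\zeta_j^2/\zeta_i^2$ when $\l$ goes around $\l_i$ and then around $\l_j$. Let $\mathcal W_a$ be the space of those whose divisor is at least
$$
-2P_a+(\sigma-1)\infty^+-\sigma\infty^-.
$$
These are the sections of a line bundle of degree $2\hat g+1$, so $\dim\mathcal W_a=\hat g+2$.

A basis can be written in theta functions \cite{Fay}. Dissect $\mathcal C$ along canonical cycles and a path from $\infty^-$ to $\infty^+$. Let $e^{2\pi ip_s}$ and $e^{-2\pi iq_s}$ be the multipliers along the cycles $a_s$ and $b_s$. Denote by $\mathcal A$ the Abel map and by $E$ the prime form. For $z\in\C^{\hat g}$ and $Q\in\mathcal C$, the differential
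\begin{equation}
w(P)=\theta[p,q]\big(\mathcal A(P)+z-z_0\big)\,\theta\big(\mathcal A(P)-z\big)\,\frac{E(P,Q)}{E(P,P_a)^2\,E(P,\infty^+)}\left(\frac{E(P,\infty^+)}{E(P,\infty^-)}\right)^{\sigma},
\label{theta}
\end{equation}
where $z_0=2\mathcal A(P_a)+(1-\sigma)\mathcal A(\infty^+)+\sigma\mathcal A(\infty^-)-\mathcal A(Q)$, has the required multipliers and belongs to $\mathcal W_a$. By Riemann's theorem, it can be made to vanish at $\hat g+1$ points in general position. A fixed space of dimension at most $\hat g+1$ contains no nonzero section vanishing at so many general points. Hence the differentials (\ref{theta}) span $\mathcal W_a$.

For $\kappa\in\Lambda$ define the period
$$
\per_\kappa(w)=\lim_{\l\to-\infty}\ \sum_j\kappa_j\zeta_j\int_{\Gamma_j(\l)}w,
$$
where $\Gamma_a$ bypasses $P_a$ on a fixed side. The next proof shows that the limit exists, and that the sum does not depend on $\l$ if $\kappa\in\ker G$.

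\begin{theorem}
\label{thm-Prym}
Let $w_1,\dots,w_{\hat g+2}$ be a basis of $\mathcal W_a$. For generic $\kappa_1,\dots,\kappa_{\hat g}\in\Lambda$, the denominator below is nonzero, and the rotation coefficients of the deformation $(S,\Lambda)$ are
\begin{equation}
\beta_{ab}=\frac{\zeta_b}{2\zeta_a}\;
\frac{\det\big(w_s(P_b),\ \res_{P_a}w_s,\ \per_{\kappa_1}(w_s),\dots,\per_{\kappa_{\hat g}}(w_s)\big)_{s=1}^{\hat g+2}}
{\det\big(\res_{P_a}x_aw_s,\ \res_{P_a}w_s,\ \per_{\kappa_1}(w_s),\dots,\per_{\kappa_{\hat g}}(w_s)\big)_{s=1}^{\hat g+2}}.
\label{beta-Prym}
\end{equation}
\end{theorem}

{\it Proof.} Let $f=Y_a$. As in Lemma \ref{lemma-Abel}, $f\kappa^t$ is constant for $\kappa\in\ker G$. So $df=w_+\zeta+w_-\zeta^*$ with scalar differentials $w_\pm$. By (\ref{dihedral}), continuation around $\l_j$ takes $w_\pm$ to $-\zeta_j^{\mp2}w_\mp$. Thus $w=w_+$ is a Prym differential with the above multipliers. Since $f_j$ is odd in $x_j$,
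\begin{equation}
f_j=\zeta_j\int_{\Gamma_j(\l)}w.
\label{f-Prym}
\end{equation}
By {\bf P2}, the only finite pole of $w$ is a double pole at $P_a$ without residue.

At infinity, $\l f'=(-h(\infty)A+O(\l^{-1}))(-\l)^{-A}$. In case (b), this allows at most a simple pole of $w$. In case (c), we have $\zeta^*A=(1-\sigma)\zeta^*$. In case (a), we have $\zeta^*A=-\sigma\zeta^*$ and $h(\infty)A\in\Lambda SA=\Lambda G\subset\C\zeta$. In both even cases it follows that
$$
w_+=O(\l^{-\sigma-1})\,d\l,\qquad w_-=O(\l^{\sigma-2})\,d\l.
$$
Hence $w\in\mathcal W_a$.

Conversely, let $w\in\mathcal W_a$ and define $f$ by (\ref{f-Prym}). For $\kappa\in\Lambda$ we have $d(f\kappa^t)=(\zeta^*\kappa^t)\,w_-$. This vanishes for $\kappa\in\ker G$, in particular in cases (b) and (c). In case (a), it is $O(\l^{\sigma-2})d\l$ with $\sigma$ small. So the periods exist. If $\res_{P_a}w=0$, then $f$ satisfies {\bf P1}--{\bf P3}, and {\bf P4} is equivalent to the vanishing of all $\per_\kappa(w)$.

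By the uniqueness in Proposition \ref{prop-exist}, the functionals $\res_{P_a}x_aw$, $\res_{P_a}w$ and $\per_\kappa(w)$, $\kappa\in\Lambda$, have no common nonzero kernel in $\mathcal W_a$. The first two are independent by the Riemann-Roch theorem. So $\hat g$ generic periods complete them to a basis of the dual space. Let $w$ be the differential on which the first functional equals $1$ and the others vanish. Then $Y_a=-f/(2\zeta_a)$, and (\ref{beta-def}) gives $\beta_{ab}=\zeta_bw(P_b)/(2\zeta_a)$. Cramer's rule gives (\ref{beta-Prym}). $\Box$

\medskip
Theorems \ref{thm-Liouville}--\ref{thm-Prym} and Proposition \ref{prop-count} prove part (B) of Theorem \ref{main}. For the last entry of the table, recall that the degree-preserving deformations with $S=S^0$ are those of \cite{Shr}.

\section{Real doubles of semisimple Frobenius structures}
\label{SectDoubles}

Let $\beta$ be any solution of (\ref{DE}), and let $\mu$ be a real eigenvalue of $V$. Take $\psi$ and $\TT$ as in (\ref{T}). Differentiation shows that the matrices
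\begin{equation}
\e(\TT)=\psi^t\psi\qquad\mbox{and}\qquad\E(\TT)-(1+2\mu)\TT
\label{constants}
\end{equation}
are constant. The first vanishes unless $\mu=0$. The second can be removed by a shift of $\TT$ unless $\mu=-1/2$. Every complex symmetric matrix is congruent to an imaginary one. So, after a constant change of the columns of $\psi$, we may and do assume that both matrices (\ref{constants}) are purely imaginary.

\begin{theorem}
\label{thm-doubles}
Wherever $K=(\TT+\overline\TT)^{-1}$ exists, the functions
\begin{equation}
\hat\beta_{ab}=\beta_{ab}-\psi_aK\psi_b^t,\qquad\hat\beta_{a\bar b}=-\psi_aK\bar\psi_b^{\,t},\qquad\hat\beta_{\bar a\bar b}=\overline{\hat\beta_{ab}}
\label{double}
\end{equation}
solve (\ref{DE}) in the $2L$ variables $\l_a,\bar\l_a$. For $\beta=\beta^0$ and $\psi_{as}=i\sqrt\pi\,\omega_s(P_a)$, $s\leq g$, with $\TT=i\B$, they are the rotation coefficients of the real doubles of \cite{doubles}.

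In particular, let ${\bf ds^2}=\sum_a\d_at\,(d\l_a)^2$ be the metric of any semisimple Frobenius manifold of real charge $\nu$. Multiply it by a constant and shift $t$ so that $\e(t)$ and $\E(t)-(1-\nu)t$ are imaginary. Then
$$
\frac{{\bf ds^2}+\overline{\bf ds^2}}{(t+\bar t\,)^2}
$$
is the metric of a Frobenius structure of charge $2-\nu$ with canonical coordinates $\l_a,\bar\l_a$. None of its mixed rotation coefficients vanishes.
\end{theorem}

{\it Proof.} Apply Lemma \ref{lemma-Rib} to the block-diagonal solution $\beta\oplus\bar\beta$ and to the $2L\times n$ matrix with rows $\psi_a$ and $\bar\psi_a$. Its potential (\ref{T}) is $\TT+\overline\TT$. For this potential both constants (\ref{constants}) vanish, so $K$ satisfies the hypotheses of the lemma. The second assertion is the case $n=1$, $\psi_a^2=\d_at$, with the metric defined by $\psi K$.

In the Hurwitz case $K=-\frac12({\rm Im}\,\B)^{-1}$. With $\omega=(\omega_1,\dots,\omega_g)$, we get
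$$
2\hat\beta_{ab}=W(P_a,P_b)-\pi\,\omega(P_a)({\rm Im}\,\B)^{-1}\omega(P_b)^t,\qquad 2\hat\beta_{a\bar b}=\pi\,\omega(P_a)({\rm Im}\,\B)^{-1}\overline{\omega(P_b)}^{\,t}.
$$
These are the values of the Schiffer and Bergman kernels used in \cite{doubles}. $\Box$

\medskip
For $n=1$, the double is Dubrovin's inversion \cite[Appendix B]{Dubrovin} applied to the product of the manifold with its complex conjugate. The theorem covers all degree-preserving deformations, since their charges are rational.

\begin{corollary}
The deformed real doubles of \cite{Shr} belong to a family with $g(2g+1)$ effective real parameters.
\end{corollary}

{\it Proof.} Choose the base point with all $\l_a,\bar\l_a$ distinct. Let $\psi_{as}=\omega_s(P_a)$ for $s\leq g$, and let $\TT$ vanish at the base point. Apply Lemma \ref{lemma-Rib} to $\beta^0\oplus\bar\beta^0$ and $\psi\oplus\bar\psi$, with
$$
K=\p\big(1+(\TT\oplus\overline\TT)\p\big)^{-1},\qquad\p=\begin{pmatrix}\p_1&\p_2\\ \bar\p_2&\bar\p_1\end{pmatrix},
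$$
where $\p_1$ is symmetric and $\p_2$ is Hermitian. The lemma applies because $\e(\TT)=\E(\TT)=0$. This gives $g(g+1)+g^2$ real parameters. The mixed coefficients at the base point determine $\p_2$. The others determine $\p_1$, because the linear map $\p_1\mapsto[U,\psi\p_1\psi^t]$ is injective by Theorem \ref{thm-fixed}. The deformed Schiffer and Bergman kernels of \cite{Shr} give initial values of this form, so the corresponding solutions belong to the family. $\Box$

\section{The two-parameter family in genus one}
\label{SectExample}

Consider $\covM_{1;1}$, with $\l=v^2\wp(z)+c$ and $\l_a=v^2e_a+c$. Fix $(p,q)\in\C^2\setminus\Z^2$ and put
$$
s=p\tau+q,\qquad Z=2\pi ip+\frac{\theta_1'(s)}{\theta_1(s)},\qquad\eta=-\frac{\theta_1'''(0)}{3\theta_1'(0)}.
$$
From now on $\wp$ and $\wp'$ stand for $\wp(s)$ and $\wp'(s)$, and $g_2$ is the usual invariant of the lattice $\Z+\tau\Z$. We work where $2s$ is not in this lattice.

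\begin{theorem}
\label{thm-genus1}
The metric (\ref{metric1}) defines a Frobenius structure of charge $1$. In the flat coordinates
$$
t_1=c+\frac{v^2}2(Z^2-\wp),\qquad t_2=vZ,\qquad t_3=\log v-\frac1{2\pi i}\int(\wp+\eta)\,d\tau
$$
one has ${\bf ds^2}=2dt_1dt_3-2dt_2^2$, $\;\e=\d_{t_1}$ and $\E=t_1\d_{t_1}+\frac12t_2\d_{t_2}+\frac12\d_{t_3}$. The prepotential is
\begin{equation}
F=\frac12t_1^2t_3-t_1t_2^2+\frac{v^4}{576}\big(97Z^4-30\wp Z^2+20\wp'Z-27\wp^2+9g_2\big).
\label{F}
\end{equation}
The metric $-q^2{\bf ds^2}$ is holomorphic in $(q^2,p/q)$ near $(0,0)$, and these two numbers are local coordinates on the manifold of all degree-preserving deformations. The line $q^2=0$ is the deformed Chazy family of \cite{Shr}, with parameter $\q=q/p$.
\end{theorem}

{\it Proof.} Put $X_a=e_a-\wp$ and
$$
\rho_a=\frac12\omega(P_a)^2=\frac1{v^2(6e_a^2-g_2/2)}=\frac1{2v^2\prod_{b\neq a}(X_a-X_b)}.
$$
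The coefficients of the metric are $g_{aa}=\rho_aX_a$. The Rauch formulas give $\d_a\tau=2\pi i\rho_a$ and $\d_a\log v=(e_a+\eta)\rho_a$. Also $\d_ac=1/3$. The heat equation for $\theta_1$ and Ramanujan's equation $2\pi i\,d\eta/d\tau=g_2/12-\eta^2$ give, for fixed $p$ and $q$,
$$
2\pi i\frac{dZ}{d\tau}=-(\wp+\eta)Z-\frac{\wp'}2,\qquad2\pi i\frac{d\wp}{d\tau}=Z\wp'+2\wp^2-2\eta\wp-\frac{g_2}3.
$$
Hence
\begin{equation}
\d_at_1=v^2\rho_a\big(2X_a^2+(3\wp+Z^2)X_a-Z\wp'\big),\quad\d_at_2=v\rho_a\Big(ZX_a-\frac{\wp'}2\Big),\quad\d_at_3=\rho_aX_a.
\label{dt}
\end{equation}
The $X_a$ are the roots of $4X^3+12\wp X^2+(12\wp^2-g_2)X+\wp'^2$. Therefore the sums $2v^2\sum_a\rho_aX_a^n$ for $n=-1,0,\dots,4$ equal, respectively,
\begin{equation}
-4/\wp'^2,\qquad0,\qquad0,\qquad1,\qquad-3\wp,\qquad6\wp^2+g_2/4.
\label{sums}
\end{equation}
By (\ref{dt}) and (\ref{sums}), the inverse metric $\sum_a\d_at_i\,\d_at_j/g_{aa}$ equals $1$ for $\{i,j\}=\{1,3\}$, equals $-1/2$ for $i=j=2$, and vanishes otherwise. So the metric is flat, with the stated flat coordinates. It has the potential $t_3$. Since $\e=\d_c$ and $\E=c\d_c+\frac12v\d_v$, we have $\e(g_{aa})=0$ and $\E(g_{aa})=-g_{aa}$. Thus its rotation coefficients solve (\ref{DE}), the functions $\sqrt{g_{aa}}$ solve (\ref{linear}), and we have a Frobenius structure of charge $1$.

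The prepotential has the form $\frac12t_1^2t_3-t_1t_2^2+\F(t_2,t_3)$. After adding a quadratic polynomial, we may assume $\E(\F)=2\F$. The intersection form $\sum_a\l_a\d_at_i\,\d_at_j/g_{aa}$ is obtained by applying $\E$ to the Hessian of $F$ with raised indices. We evaluate it by (\ref{sums}), using $\l_a=t_1+v^2(X_a+\frac32\wp-\frac12Z^2)$. The entries $(2,2)$, $(1,2)$ and $(1,1)$ give
\begin{gather*}
\F_{22}=3v^2(Z^2-\wp),\qquad\F_{23}=-\frac{2v^3}3(Z^3-3\wp Z-\wp'),\\
\F_{33}=\frac{v^4}4\big(Z^4-6\wp Z^2-4\wp'Z-3\wp^2+g_2\big).
\end{gather*}
The identity $4\F=t_2\F_2+\F_3$ and its two first derivatives imply $48\F=4t_2^2\F_{22}+7t_2\F_{23}+3\F_{33}$. This proves (\ref{F}).

Put $u=p/q$. The function $q^2\wp(q(1+u\tau))$ is holomorphic in $(q^2,u)$ and equals $(1+u\tau)^{-2}$ at $q=0$. There the metric $-q^2{\bf ds^2}$ has the coefficients $\rho_a/(1+u\tau)^2$, as in \cite{Shr} with $\q=1/u$. The charge is $1$ throughout, so $V$ has the eigenvalues $0,\pm1/2$ and the deformation is degree-preserving.

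As these eigenvalues are simple, $V$ determines the metric up to a constant factor. The ratios $g_{aa}\rho_b/(g_{bb}\rho_a)$ are identically $1$ exactly when $q=0$, and then the metric determines $u$. For small $q\neq0$, they determine the function $\wp(p\tau+q)$ of $\tau$, and hence $\pm(p,q)$. So the holomorphic map $(q^2,u)\mapsto V$ is injective. Its target has dimension two by (\ref{dim}), so it is locally biholomorphic. $\Box$

\medskip
For $L=3$ and the eigenvalues $0,\pm1/2$, system (\ref{DE}) is equivalent to the Painlev\'e-VI equation with coefficients $(1/8,-1/8,1/8,3/8)$, see \cite{Hitchin,Shr}. Thus the family (\ref{F}) corresponds to the general solution of that equation. The constant term in the Euler field explains why this family cannot be reached by the $SL(2,\C)$ symmetry of the Chazy equation.

Theorem \ref{thm-doubles} gives a real double of each of these structures. For imaginary $q^2$, one may take $\TT=2\pi q^2t_3$. With a suitable constant of integration, it tends to $i\tau/(1+u\tau)$ as $q\to0$. These doubles therefore deform the genus one double of \cite{doubles}.

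\section*{Open problems}

Outside the Liouvillian locus, our deformations are defined by the linear problem {\bf P1}--{\bf P4} and not by a closed formula. Theorem \ref{thm-Liouville} shows that their Fuchsian systems cannot be solved by quadratures in $\l$. It does not show that their rotation coefficients are non-classical functions of the $\l_a$. We expect this for generic parameters outside that locus, but have not proved it.

It would also be interesting to express the $G$-function of the structures (\ref{beta-Prym}) through the determinant of Prym periods, and to decide whether Frobenius manifolds whose matrix $V$ has no real eigenvalue admit a natural real double other than the direct product.

\end{document}
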